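# The sharp rate of smoothing by jump times for stochastic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-variation jump equations in $\mathbb R^d$ whose jump measure may be singular. Under a Hörmander-type condition of logarithmic rate $\rho$, the law at time $t$ has a density in $B^\sigma_{1,\infty}$ for every $\sigma<\rho t$. The density is therefore $C^q$ when $\rho t>q+d$. Both thresholds are optimal. In dimension one, this replaces the cubic waiting time $16\theta(q+2)(q+1)^2$ of Bally and Clément by a linear one, equal to $\theta(q+1)$ for logarithmic activity. We also show that their theorem needs an additional hypothesis, and we determine the effect of the small jumps on the waiting time up to a factor smaller than $2$.

## 1. Setting and known results

Let $N$ be a Poisson measure on $[0,T]\times E$ with intensity $dt\,\mu(da)$, where $\mu$ is σ-finite and $T<\infty$ is arbitrary. Consider in $\mathbb R^d$ the equation
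$$X_t=x+\int_0^t g(s,X_s)\,ds+\int_0^t\!\!\int_E c(s,a,X_{s-})\,N(ds,da),$$
with transition operators $P_{s,t}$. Throughout we assume the following, which follow from the standing hypotheses of [BC] when $d=1$.

**(H1)** The coefficients are smooth in $(t,x)$. There is a bounded $\bar c>0$ with $\int\bar c\,d\mu<\infty$ such that $g$ and $c/\bar c$ are $O(1+|x|)$, and each of their $(t,x)$-derivatives of positive order is bounded, uniformly in $a$.

**(H2)** $\mathrm{Id}+\partial_xc$ is invertible, with uniformly bounded inverse.

Put
$$\alpha=g(t,x)-g(t,x+c)+(\partial_xc)g+\partial_tc,\qquad \beta=\inf\Big\{b>0:\int\bar c^{\,b}d\mu<\infty\Big\}\in[0,1].$$
Logarithmic activity, meaning $\mu(\bar c>\varepsilon)=O(\log\frac1\varepsilon)$, implies $\beta=0$. We say that *the jumps commute* if, for each $t$, the maps $x\mapsto x+c(t,a,x)$ commute. Examples are $c=a$ and $c=ax$.

**The theorem of Bally and Clément.** Their non-degeneracy hypothesis is the following.

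**(H3)** $d=1$ and $|\alpha(t,a,x)|\ge\underline\alpha(a)>0$. There are sets $E_n\uparrow E$ of finite measure with $\mu(E_n)\to\infty$, $\mu(E_{n+1})\le\mu(E_n)+K$, and
$$\theta:=\limsup_n\frac1{\mu(E_n)}\log\int_{E_n}\frac{d\mu}{\underline\alpha}<\infty .$$

Theorem 2 of [BC] asserts that $X_t$ has a $C^q$ density for $t>16\theta(q+2)(q+1)^2$. That paper writes $\liminf$ in the definition of $\theta$, but its proof uses the bound for all large $n$. Section 7 shows that $\liminf$ does not suffice.

**Kulik's theorem.** Let $c=a\in\mathbb R^d$ and $g=g(x)$. For unit $w$ let $V(w,\varrho)=\{a:|a\cdot w|\ge\varrho|a|\}$. For an integer $r\ge1$, write $g\in\mathbf K_r$ if for each $\varrho\in(0,1)$ there is $D>0$ such that, for all $x$ and unit $v$, some unit $w$ satisfies
$$|(g(x+a)-g(x))\cdot v|\ge D|a\cdot w|^r\qquad(a\in V(w,\varrho),\ |a|<D).$$
Set
$$\boldsymbol\rho_r=\lim_{\varrho\to0}\liminf_{\varepsilon\to0}\frac1{\log(1/\varepsilon)}\inf_{|w|=1}\int_{V(w,\varrho)}\Big(1\wedge\frac{|a\cdot w|}\varepsilon\Big)^r\mu(da).$$
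For $g\in\mathbf K_r$, Kulik [K2] obtains a density with bounded weak derivatives of order $q$ when
$$t\boldsymbol\rho_{2r}>2r\cdot\tfrac{2e}{e-1}\,(qd+d^2+2d-2).$$
For $d=1$ and one-sided jumps, he shows that this regularity fails when $t\boldsymbol\rho_1<q+1$.

These are the best thresholds I know for nonlinear equations with singular jump measures of low activity. Other work covers different ground:

- Picard [P] and Ishikawa–Kunita [IK] assume an order condition that excludes logarithmic activity.
- Fournier [F] obtains linear waiting times from a smooth distribution of jump sizes.
- Kulik [K1] proves absolute continuity under a bracket condition, and [BK] treats linear equations.
- The recent paper [PLQR] treats symmetric kernels without drift, and obtains differentiability in the translation-invariant case.

## 2. New results

Define
$$\alpha_0=(\mathrm{Id}+\partial_xc)^{-1}\alpha,\qquad \alpha_{k+1}=\partial_t\alpha_k+(\partial_x\alpha_k)g-(\partial_xg)\alpha_k .$$
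Choose an integer $k_0\ge0$ and a function $\Psi$ in one of two ways.

- **Case G (general).** $k_0$ is arbitrary and $\Psi(r)=1+\int(1\wedge r\bar c)\,d\mu$.
- **Case C (commuting).** The jumps commute, $k_0=0$ and $\Psi(r)=1+\sqrt r$.

For $0<\rho<\infty$, consider the following condition.

**(N$_\rho$)** There are $\delta>0$ and sets $A_\lambda\subset E$ with $\mu(A_\lambda)\le\lambda^{o(1)}$ such that, for all large $\lambda$ and all $s\le T$, $|x|\le\lambda^\delta$, $|\xi|=\lambda$,
$$\mu\Big\{a\in A_\lambda:\ |\xi\cdot\alpha_k(s,a,x)|\ge\lambda^\delta\,\Psi(\lambda\bar c(a))^{k+1}\text{ for some }k\le k_0\Big\}\ge\rho\log\lambda .$$

**Theorem 1.** *Under (N$_\rho$), $X_t$ has a density in $B^\sigma_{1,\infty}(\mathbb R^d)$ for every $0<\sigma<\rho t$. In particular the density lies in $W^{q,p}$ if $\rho t>q+d(1-1/p)$, and in $C_b^q$ if $\rho t>q+d$.*

Let $\beta_*=\min(\beta,\frac12)$ if the jumps commute, and $\beta_*=\beta$ otherwise.

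**Corollary 2 (the Bally–Clément setting).** *Assume (H3) and $\beta_*<1$. Then $X_t$ has a $C^q_b$ density for*
$$t>\frac{\theta(q+1)}{1-\beta_*}.$$
*If moreover $\beta=0$ or $\bar c\le C\underline\alpha$, it suffices that $t>\theta(q+1)$.*

All the examples in Section 3.2 of [BC] satisfy $\bar c\le C\underline\alpha$ and have commuting jumps.

**Corollary 3 (brackets, any dimension).** *Let $\beta=0$. For any $k_0$, Theorem 1 applies with every*
$$\rho<\rho_*:=\liminf_{\varepsilon\to0}\frac1{\log(1/\varepsilon)}\inf_{s,\,x,\,|v|=1}\mu\Big\{a:\max_{k\le k_0}|v\cdot\alpha_k(s,a,x)|\ge\varepsilon\Big\}.$$

For example, take $dX^1=X^2dt$ and $dX^2=-V'(X^1)dt+dU$, where $\inf V''>0$ and $U$ has Lévy measure $\sum_{n\ge1}\delta_{e^{-n}}$. Then $\alpha_0=(-a,0)$ and $\alpha_1=(0,-aV'')$, so the density is $C^q$ for $t>q+2$.

**Corollary 4 (Kulik's setting).** *Let $c=a$, with bounded jumps, and let $g\in\mathbf K_r$. Then $X_t$ has a $C_b^q$ density for $t\boldsymbol\rho_{2r}>2r(q+d)$. If $\beta=0$, it suffices that $t\boldsymbol\rho_{2r}>r(q+d)$.*

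**Proposition 5 (optimality).**

*(a) Let $d=1$ and $\mu=\sum_{k\ge1}k^{-1}\delta_{1/k}$. Take either $c=a$ and $g=g(x)$ with $\inf|g'|>0$, or $c=ax$, $g=1$ and $X_0\ge0$. These are the two critical examples of [BC]. Then $X_t$ has a $C^q$ density if and only if $t>q+1$.*

*(b) Let $g=-x$, $c=a$ and $\mu=\rho\sum_{n\ge1}\mathrm{Law}(e^{-n}V)$, where $V\in[0,1]^d$ is random and $\mathbb P(v\cdot V=0)=0$ for all $v\ne0$. Then $\rho_*=\rho$. The density is $C^q$ if and only if $\rho t>q+d$, and it is not in $B^\sigma_{1,\infty}$ for $\sigma>\rho t$.*

The hypothesis $\beta_*<1$ does not appear in [BC]. It cannot be dropped.

**Proposition 6 (the small jumps matter).** *For each $\beta\in(0,1)$ there is an equation of index $\beta$, satisfying (H1)–(H3) with $\theta\le1$, for which $X_t$ has no bounded density when $t<\frac{1-\beta/2}{1-\beta}$. For $\beta=1$ there is one with $\theta=0$ for which $X_t$ never has a bounded density.*

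Thus the factor $1/(1-\beta)$ is optimal up to the factor $1-\beta/2$, and Theorem 2 of [BC] is false in its stated generality. Its proof treats the solution as a smooth function of one jump time on an interval containing other jump times. That function is discontinuous when the jumps do not commute.

**Method.** We integrate by parts once, on a short time interval, and then iterate using the Markov property. Differentiation in jump times goes back to Carlen and Pardoux [CP]. We also borrow the regularized inverse of Hairer and Mattingly [HM], Yomdin's local polynomial approximation [Y], Fournier's idea of regularizing and then propagating smoothness [F], and the Besov criterion used by Debussche and Romito [DR].

## 3. Pathwise estimates

Restricting the marks to sets $E'\uparrow E$ of finite measure gives solutions that converge to $X$ in $L^1$, by Gronwall's lemma. We therefore work with finite configurations $\omega=\{(s_i,a_i)\}$ having distinct times. All constants will be independent of $E'$. The function $\Psi$ is always that of the original equation.

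Put $Z=\sum_i\bar c(a_i)$. For every $p>0$,
$$\mathbb Ee^{pZ}\le\exp\Big(T\int(e^{p\bar c}-1)\,d\mu\Big)<\infty. \tag{1}$$
By (H2) and Hadamard's theorem, the flow $\Phi_{r,s}$ of the equation is a diffeomorphism. It satisfies
$$|\Phi_{r,s}(y)|\le Ce^{CZ}(1+|y|),\qquad |\partial_y^l\Phi_{r,s}|+|\partial_y^l\Phi_{r,s}^{-1}|\le C_le^{C_lZ}\quad(l\ge1). \tag{2}$$
For $\Phi$, this follows by induction on $l$ from Gronwall's lemma for the measure $ds+\sum\bar c(a_i)\delta_{s_i}$. For $\Phi^{-1}$, use $\|(\mathrm{Id}+\partial_xc)^{-1}\|\le1+C\bar c$ and the rule for differentiating an inverse.

Fix $I=(u,u+\tau)\subset[0,T]$ with $\tau\le1$, and consider configurations with times in $I$. Write
$$X_s=\Phi_{u,s}(x),\qquad J_s=\partial_x\Phi_{u,s}(x),\qquad F=X_{u+\tau},\qquad \zeta_a(s)=J_s^{-1}\alpha_0(s,a,X_s).$$
Between jumps, $\partial_s\Phi_{s,u+\tau}(y)=-\partial_y\Phi_{s,u+\tau}(y)g(s,y)$. The chain rule therefore gives
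$$D_i:=\partial_{s_i}F=J_{u+\tau}\,\zeta_{a_i}(s_i-). \tag{3}$$
Between jumps we also have $(J_s^{-1})'=-J_s^{-1}\partial_xg$, and hence
$$\zeta_a^{(k)}(s)=J_s^{-1}\alpha_k(s,a,X_s). \tag{4}$$

The letter $B$ denotes a quantity $C(1+|x|)^Ce^{CZ}$, where $C\ge1$ may change from line to line and may depend on the number of derivatives taken. We write $[\varphi]_i$ for the jump of a function $\varphi$ at $s_i$, and $\operatorname{Var}\varphi$ for its total variation on $I$.

Fix $\omega$ and a mark $a$. Call $\varphi:I\to\mathbb R^d$ *tame* if it is piecewise smooth, with breaks only at the $s_i$, and for each $k$
$$|\varphi^{(k)}|\le B,\qquad |[\varphi^{(k)}]_i|\le B\,\bar c(a)\bar c(a_i).$$
Add a point $(s,a)$, labelled $*$, to $\omega$. Denote by $F(s)$ and $D_j(s)$ the quantities $F$ and $D_j$ for the enlarged configuration.

**Lemma 7.** *The functions $F(s)$ and $D_j(s)$ are tame. So is $\zeta_a(s)$, computed for $\omega$. Moreover,*
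$$\operatorname{Var}D_*\le B\bar c(a),\qquad \operatorname{Var}D_j\le B\bar c(a)\bar c(a_j)\quad(j\ne*). \tag{5}$$
*If the jumps commute, $F(s)$ is continuous.*

*Proof.* By (H1) and (H2), $\alpha_k$ and each of its derivatives are bounded by $C\bar c(a)(1+|x|)^C$. At time $s_i$, both $X$ and $J^{-1}$ jump by at most $B\bar c(a_i)$. Together with (4), this shows that $\zeta_a$ is tame.

For the other claims, fix an ordering of the points and distinguish at most three of them. Replace the jump map of each distinguished point $i$ by
$$y\mapsto y+\vartheta_i\,c(s_i,a_i,y)/\bar c(a_i),\qquad 0\le\vartheta_i\le\bar c(a_i).$$
Compose the jump maps and the intervening flows of $g$ in the fixed order. The result $\mathcal F$ is smooth in the distinguished times and amplitudes, because the flow of $g$ is defined for any pair of times.

Group consecutive undistinguished jumps into blocks. By (2), $\mathcal F$ is then a composition of boundedly many maps, whose values and derivatives are bounded by $Ce^{CZ}(1+|y|)^C$. So every derivative of $\mathcal F$ in the distinguished variables is bounded by $B$.

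Suppose that such a derivative, or a difference of two, vanishes on $\{\vartheta_i=0\}$ for each $i$ in a set $S$. Integrating its mixed derivative in $(\vartheta_i)_{i\in S}$ bounds it by $B\prod_{i\in S}\bar c(a_i)$. Note that when $\vartheta_i=0$, $\mathcal F$ depends neither on $s_i$ nor on the position of $i$ in the ordering.

The jumps $[F^{(k)}]_i$ and $[D_j^{(k)}]_i$ are differences of derivatives of $\mathcal F$ for two orderings that differ by exchanging the adjacent points $*$ and $i$. They vanish if $\vartheta_*=0$ or $\vartheta_i=0$. This proves tameness.

The jump $[D_j]_i$ also vanishes if $\vartheta_j=0$, which gives an extra factor $\bar c(a_j)$ when $j\notin\{*,i\}$. Likewise $D_j'=\partial_s\partial_{s_j}\mathcal F$ vanishes if $\vartheta_*=0$ or $\vartheta_j=0$. Integrating over $I$ and summing over $i$ gives (5). The last claim is immediate. ∎

For $\lambda\ge1$ put
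$$Y_a=1+\sum_i\big(1\wedge\lambda\bar c(a)\bar c(a_i)\big).$$

**Lemma 8.** *Let $m,k_1\ge1$ be integers. Up to finitely many points, $I$ is a union of at most $2\lambda^{1/m}Y_a$ open intervals with the following property. On each interval, for each tame $\varphi$, there is a polynomial $Q$ of degree less than $m+k_1$ such that*
$$|\lambda\varphi^{(k)}-Q^{(k)}|\le B\qquad(0\le k\le k_1).$$

*Proof.* Moving from left to right, cut at $s_i$ whenever the sum of the terms $1\wedge\lambda\bar c(a)\bar c(a_i)$ since the last cut reaches $1$. Also cut along a grid of mesh $\lambda^{-1/m}$. This gives at most $Y_a+\lambda^{1/m}$ intervals. The points interior to any one of them satisfy $\sum\lambda\bar c(a)\bar c(a_i)<1$.

Let $L=m+k_1$. On an interval with left endpoint $r$, let $Q/\lambda$ be the Taylor polynomial of $\varphi$ of degree $L-1$ at $r+$. Then
$$\varphi^{(k)}(s)-\frac{Q^{(k)}(s)}\lambda=\sum_{r<s_i<s}\ \sum_{l=k}^{L-1}[\varphi^{(l)}]_i\frac{(s-s_i)^{l-k}}{(l-k)!}+\int_r^s\varphi^{(L)}(y)\frac{(s-y)^{L-k-1}}{(L-k-1)!}\,dy .$$
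Both terms are at most $B/\lambda$. ∎

## 4. The short-time estimate

For $f\in C^1_b$ put $\|f\|_\lambda=\|\nabla f\|_\infty+\lambda\|f\|_\infty$.

**Proposition 9.** *Assume (N$_\rho$). There are $\tau_0,\eta>0$ such that, for every $0<\rho'<\rho$,*
$$|P_{u,u+\tau}\partial_ef(x)|\le C\lambda^{-\rho'\tau}\|f\|_\lambda$$
*for all $\lambda\ge1$, $|x|\le\lambda^\eta$, $0<\tau\le\tau_0$, $u\le T-\tau$ and coordinate vectors $e$.*

*Proof.* We may assume that $\lambda$ is large and that $E'\supset A:=A_\lambda$. Set
$$k_1=\max(k_0,1),\qquad \nu=\frac\delta{10k_1},\qquad \kappa=\lambda^{\delta/5}=\lambda^{2k_1\nu},\qquad \tau_0=\min(1,\nu/\rho).$$
Fix an integer $m\ge4/\nu$, and write $\Psi_a=\Psi(\lambda\bar c(a))$.

Only finitely many quantities $B$ occur below. By (1), we can choose $\eta>0$ so that all of them satisfy
$$\|B\|_{L^4}\le\lambda^{\nu/4}\qquad(|x|\le\lambda^\eta,\ \lambda\text{ large}). \tag{6}$$
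In Case G, the mean and the variance of $Y_a$ are at most $\Psi_a$, so
$$\|Y_a\|_{L^2}\le2\Psi_a. \tag{7}$$

Let $M$ be the matrix with columns $M_i=\lambda D_i/(\kappa\Psi_{a_i})$, indexed by the points with $a_i\in A$. Put
$$\Gamma=\mathrm{Id}+MM^{\mathsf T},\qquad W=M^{\mathsf T}\Gamma^{-1}e .$$
Then $|W|\le1$ and $e=\Gamma^{-1}e+MW$. Consequently
$$\partial_ef(F)=\nabla f(F)\cdot\Gamma^{-1}e+\Sigma,\qquad \Sigma=\sum_{i:\,a_i\in A}\frac{\lambda}{\kappa\Psi_{a_i}}W_i\,\partial_{s_i}\big(f(F)\big). \tag{8}$$

**Step 1. The variation of the weight.** Add a point $(s,a)$ with $a\in A$, and let $W_*(s)$ be its weight. Put $n=d+1+N(I\times A)$. We claim that
$$\operatorname{Var}W_*\le Bn^4\lambda^{1/m}Y_a\ \text{ in Case G},\qquad \operatorname{Var}W_*\le Bn\Psi_a\ \text{ in Case C}. \tag{9}$$

Consider the $n\times n$ matrices
$$H=\begin{pmatrix}0&M\\M^{\mathsf T}&0\end{pmatrix},\qquad G=(H+\mathrm i)^{-1}.$$
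Then $W_*$ is an entry of $\operatorname{Re}G=H(H^2+1)^{-1}$. We have $\|G\|\le1$, and the resolvent identity shows that $G$ is a $1$-Lipschitz function of $H$.

In Case C, (5) gives
$$\operatorname{Var}W_*\le\sum_j\operatorname{Var}M_j\le B\frac{\lambda\bar c(a)}{\Psi_a}+B\sum_{j\ne*}\frac{\lambda\bar c(a)\bar c(a_j)}{\Psi_{a_j}}\le Bn\sqrt{\lambda\bar c(a)} .$$

In Case G, tameness gives
$$\sum_i\|[G]_i\|\le\sum_i\big(2\wedge\|[H]_i\|\big)\le B\sqrt n\,Y_a.$$
It remains to bound $\int\|G'\|$. On each interval of Lemma 8 there is a real symmetric polynomial matrix $\tilde H$, of bounded degree, with
$$\|H-\tilde H\|,\ \|H'-\tilde H'\|\le b:=B\sqrt n .$$
Let $\tilde G=(\tilde H+\mathrm i)^{-1}$. We have $G'=-GH'G$ and
$$G=\big(1+G(\tilde H-H)\big)\tilde G=\tilde G\big(1+(\tilde H-H)G\big).$$
Therefore
$$\|G'\|\le(1+b)^2\|\tilde GH'\tilde G\|\le(1+b)^2\big(\|\tilde G'\|+b\big).$$

The real and imaginary parts of each entry of $\tilde G$ are rational functions of degree $O(n)$, bounded by $1$. Such a function is constant or takes each value $O(n)$ times, so its total variation is $O(n)$. Hence $\int\|\tilde G'\|\le Cn^3$, and $\int\|G'\|\le Bn^4$ on each interval. Summing over the intervals proves (9).

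**Step 2. Integration by parts.** Mecke's formula [LP, Theorem 4.1] gives
$$\mathbb E\Sigma=\int_A\frac{\mu(da)}{\kappa\Psi_a}\ \mathbb E\int_I\lambda W_*(s)\,\frac d{ds}f(F(s))\,ds,$$
where the derivative is taken between the times $s_i$. Integrate by parts between these times. The inner integral is at most
$$\lambda\|f\|_\infty(2+\operatorname{Var}W_*)+\lambda\sum_i|[f(F)]_i|$$
in absolute value. The last term vanishes in Case C. In Case G, Lemma 7 bounds it by
$$\sum_i\min\big(2\lambda\|f\|_\infty,\ B\|\nabla f\|_\infty\lambda\bar c(a)\bar c(a_i)\big)\le BY_a\|f\|_\lambda .$$
Every moment of $n$ is $\lambda^{o(1)}$. By (6), (7), (9) and Hölder's inequality,
$$|\mathbb E\Sigma|\le\kappa^{-1}\lambda^{\nu/4+1/m+o(1)}\|f\|_\lambda\le\lambda^{-\nu}\|f\|_\lambda. \tag{10}$$

**Step 3. The intensity of useful jumps.** Define the predictable vectors
$$z(s,a)=\frac{\lambda\,\zeta_a(s-)}{\kappa\Psi_a}.$$
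Let $\Omega_0=\{B\le\lambda^{\nu/2}\}$, with $B$ the largest of the bounds used in this step and the next. By (6), $\mathbb P(\Omega_0^c)\le\lambda^{-\nu}$.

We claim that there is a random variable $\Xi\ge0$ with $\mathbb E\Xi\le\lambda^{-\nu}$ such that, on $\Omega_0$, simultaneously for all unit vectors $v$ and all intervals $I'\subset I$,
$$\int_{I'}\mu\{a\in A:|v\cdot z(s,a)|\ge\kappa\}\,ds\ge|I'|\,\rho\log\lambda-\Xi. \tag{11}$$

On $\Omega_0$ we have $|X_s|\le\lambda^\delta$ and $|(J_s^{-1})^{\mathsf T}v|\ge1/\kappa$. Apply (N$_\rho$) with $\xi$ parallel to $(J_s^{-1})^{\mathsf T}v$. By (4), for almost every $s$, a set of marks in $A$ of mass at least $\rho\log\lambda$ satisfies
$$|\lambda v\cdot\zeta_a^{(k)}(s)|\ge\kappa^4\Psi_a^{k+1}\quad\text{for some }k\le k_0. \tag{12}$$
We must discard those pairs $(s,a)$ that satisfy (12) and also $|\lambda v\cdot\zeta_a(s)|<\kappa^2\Psi_a$. This forces $k\ge1$. If $k_0=0$, we may thus take $\Xi=0$.

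Otherwise we are in Case G. Fix $a$, $k\ge1$ and an interval of Lemma 8. Let $Q$ be the polynomial associated with $\zeta_a$. At a discarded time,
$$|v\cdot Q|\le2\kappa^2\Psi_a,\qquad |v\cdot Q^{(k)}|\ge\tfrac12\kappa^4\Psi_a^{k+1}.$$
The second inequality defines boundedly many intervals.

We use van der Corput's sublevel estimate [CCW]: if a smooth real function satisfies $|\varphi^{(k)}|\ge L$ on an interval, then $\{|\varphi|\le l\}$ has measure at most $C_k(l/L)^{1/k}$ there. It bounds the measure of the discarded times by $C\kappa^{-2/k}/\Psi_a\le C\lambda^{-4\nu}/\Psi_a$.

Summing over $k$ and the intervals, and integrating in $a$, proves (11) with
$$\Xi=C\lambda^{1/m-4\nu}\int_A\frac{Y_a}{\Psi_a}\,\mu(da).$$
By (7), $\mathbb E\Xi\le\lambda^{-\nu}$. Put $\Omega_1=\Omega_0\cap\{\Xi\le1\}$, so that $\mathbb P(\Omega_1^c)\le2\lambda^{-\nu}$.

**Step 4. The smallest eigenvalue.** Start at time $u$ with $S_0=\mathrm{Id}$. Given $S_j$, let $\sigma_j$ be its smallest eigenvalue and $v_j$ a measurably chosen unit eigenvector for it. Wait for the next point $(s,a)$ with $a\in A$ and $|v_j\cdot z(s,a)|\ge\kappa$. Then set $S_{j+1}=S_j+zz^{\mathsf T}$, with $z=z(s,a)$.

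Let $K_s$ count these updates up to time $s$. Its compensator is
$$\Lambda_s=\int_u^s\mu\{a\in A:|v_{K_{r-}}\cdot z(r,a)|\ge\kappa\}\,dr .$$

Fix an integer $\ell>10d/\delta$. At each update,
$$\det S_{j+1}=(1+z^{\mathsf T}S_j^{-1}z)\det S_j\ge\frac{\kappa^2}{\sigma_j}\det S_j .$$
On $\Omega_0$ we have $|z|\le\lambda$. If $K_{u+\tau}\ge\ell$ and $\sigma_\ell\le\kappa$, then $\sigma_j\le\kappa$ for all $j\le\ell$, and
$$\kappa^\ell\le\det S_\ell\le(1+\ell\lambda^2)^d .$$
This is impossible for large $\lambda$. By (3), $MM^{\mathsf T}\ge J_{u+\tau}(S_\ell-\mathrm{Id})J_{u+\tau}^{\mathsf T}$. Hence
$$\|\Gamma^{-1}\|\le B^2/\kappa\le\lambda^{-\nu}\qquad\text{on }\Omega_0\cap\{K_{u+\tau}\ge\ell\}.$$

On $\Omega_1\cap\{K_{u+\tau}<\ell\}$, apply (11) to each of the at most $\ell$ intervals between updates. This gives $\Lambda_{u+\tau}\ge\rho\tau\log\lambda-\ell$.

Put $p=1-\rho'/\rho$. The process $p^{K_s}e^{(1-p)\Lambda_s}$ is the stochastic exponential of $(p-1)(K-\Lambda)$. It is bounded, so it has mean $1$. Thus
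$$\mathbb P\big(\Omega_1\cap\{K_{u+\tau}<\ell\}\big)\le(e/p)^\ell\lambda^{-\rho'\tau}.$$

Since always $\|\Gamma^{-1}\|\le1$, we obtain $\mathbb E\|\Gamma^{-1}\|\le3\lambda^{-\nu}+C\lambda^{-\rho'\tau}$. Combine this with (8), (10) and $\rho'\tau\le\nu$, and let $E'\uparrow E$. ∎

## 5. Proof of Theorem 1

Fix $x$, $t$ and $0<\rho'<\rho$. Choose $n$ with $\tau=t/n\le\tau_0$, and put $P_k=P_{(k-1)\tau,k\tau}$. Let $\chi$ be a smooth, compactly supported probability density. For $\lambda\ge1$ define
$$\chi_\lambda(y)=\lambda^d\chi(\lambda y),\qquad Sf=\chi_\lambda*f,\qquad R=\mathrm{Id}-S .$$
Inserting $\mathrm{Id}=S+R$ after each factor in turn gives
$$P_{0,t}=(P_1R)\cdots(P_nR)+\sum_{k=1}^n(P_1R)\cdots(P_{k-1}R)\,P_k\,S\,P_{k\tau,t}. \tag{13}$$

**The first term is small.** We have $r\partial_r\chi_r=\operatorname{div}(y\chi_r)$. So for $f\in C_b$,
$$Rf=\int_\lambda^\infty\sum_{l=1}^d\partial_l\big(f*(y_l\chi_r)\big)\frac{dr}r,$$
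where the improper integral converges boundedly and pointwise. Also $\|f*(y_l\chi_r)\|_r\le C\|f\|_\infty$, in the norm of Section 4.

Apply Proposition 9 at each frequency $r\ge\lambda$. It shows that the signed measure $(P_kR)(y,\cdot)$ has total variation at most $C\lambda^{-\rho'\tau}$ when $|y|\le\lambda^\eta$.

For every $y$, the variation measure of $(P_kR)(y,\cdot)$ is dominated by $(P_k+P_kS)(y,\cdot)$. By (1) and (2), this kernel maps $(1+|y|)^p$ to at most $C_p(1+|y|)^p$.

Now expand the first term of (13) as an integral over chains $x=y_0,\dots,y_n$. Chains that stay in $\{|y|\le\lambda^\eta\}$ have total mass at most $C\lambda^{-\rho't}$. By Markov's inequality, the others have mass at most $C_p\lambda^{-\eta p}$ for every $p$. Hence
$$|(P_1R)\cdots(P_nR)f(x)|\le C\lambda^{-\rho't}\|f\|_\infty. \tag{14}$$

**The other terms are smooth.** Let $\Delta_h^j$ be the $j$-th finite difference with step $h$. For a finite configuration, the image of the density $\chi_\lambda(y-\cdot)$ under $\Phi=\Phi_{k\tau,t}$ is
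$$\varphi=\chi_\lambda(y-\Phi^{-1})\,|\det\partial\Phi^{-1}| .$$
By (2), $\|\nabla^j\varphi\|_{L^1}\le Ce^{CZ}\lambda^j$. Move the finite difference onto $\varphi$, take expectations, and let $E'\uparrow E$. This gives
$$\|SP_{k\tau,t}\Delta_h^jf\|_\infty\le C_j(\lambda|h|)^j\|f\|_\infty\qquad(f\in C_b). \tag{15}$$

**Conclusion.** By (13)–(15),
$$|\mathbb E\Delta_h^jf(X_t)|\le C_j\big(\lambda^{-\rho't}+(\lambda|h|)^j\big)\|f\|_\infty .$$
For $0<|h|\le1$, take $\lambda=|h|^{-j/(j+\rho't)}$. Then
$$\|\Delta_h^j\,\mathrm{Law}(X_t)\|_{TV}\le C|h|^\sigma,\qquad \sigma=\frac{j\rho't}{j+\rho't}<j .$$
A finite measure with this property has a density in $B^\sigma_{1,\infty}$, by the finite-difference characterization of that space [DR, T]. Let $j\to\infty$ and $\rho'\uparrow\rho$.

The remaining claims follow from the embeddings $B^\sigma_{1,\infty}\subset W^{q,p}$ for $\sigma>q+d(1-1/p)$, and $B^\sigma_{1,\infty}\subset C_b^q$ for $\sigma>q+d$ [T]. ∎

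## 6. Proofs of the corollaries

**Corollary 2.** Let $\theta'>\theta$. For small $\varepsilon$, take the largest $n$ with $\theta'\mu(E_n)\le\log(1/\varepsilon)$. Then
$$\mu(E_n\cap\{\underline\alpha<\varepsilon\})\le\varepsilon\int_{E_n}\frac{d\mu}{\underline\alpha}\le1 .$$
So $A=E_n\cap\{\underline\alpha\ge\varepsilon\}$ has mass $\log(1/\varepsilon)/\theta'+O(1)$.

Take $k_0=0$ and $b\in(\beta_*,1)$. In Case G or Case C, as appropriate, $\Psi(r)\le C(1+r)^b$. Also $|\alpha_0|\ge\underline\alpha/C$. The inequality in (N$_\rho$) therefore holds whenever
$$\lambda\underline\alpha\ge C\lambda^\delta(1+\lambda\bar c)^b .$$

For large $\lambda$, this holds on $A$ if $\varepsilon=\lambda^{-1+b+2\delta}$. When $\bar c\le C\underline\alpha$, it also holds if $\varepsilon=\lambda^{-1+2\delta/(1-b)}$.

Let $\delta\downarrow0$, $b\downarrow\beta_*$ and $\theta'\downarrow\theta$. We obtain (N$_\rho$) for every $\rho<(1-\beta_*)/\theta$ in the first case and every $\rho<1/\theta$ in the second, with the convention $1/0=\infty$. ∎

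**Corollary 3.** Take $A_\lambda=\{\bar c\ge\lambda^{-2}\}$ and $\varepsilon=\lambda^{2\delta-1}$. Since $\beta=0$, both $\mu(A_\lambda)$ and $\sup_a\Psi(\lambda\bar c(a))$ are $\lambda^{o(1)}$.

For small $\delta$, large $\lambda$ and $|x|\le\lambda^\delta$, we have $|\alpha_k|\le\lambda\bar c$ for $k\le k_0$. Thus every mark counted in the definition of $\rho_*$ lies in $A_\lambda$ and satisfies the inequality in (N$_\rho$). So (N$_\rho$) holds for $\rho<(1-2\delta)\rho_*$. ∎

**Corollary 4.** Take $\bar c=|a|$, and let $b\in(0,1]$ satisfy $\int|a|^bd\mu<\infty$. If $l^{2r-b}=\varepsilon^{2r}$, then
$$\int_{|a|<l}(|a|/\varepsilon)^{2r}d\mu\le\int|a|^bd\mu=O(1).$$
Hence for $0<\rho'<\boldsymbol\rho_{2r}$ there is $\varrho$ such that, for any fixed $D$, all small $l$ and all unit $w$,
$$\mu\big(V(w,\varrho)\cap\{l\le|a|<D\}\big)\ge\rho'\Big(1-\frac b{2r}\Big)\log\frac1l. \tag{16}$$
If $\beta=0$, let $b\downarrow0$. Then (16) and $\mathbf K_r$ give $\rho_*\ge\boldsymbol\rho_{2r}/r$, and Corollary 3 applies.

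In general take $b=1$, use Case C, and put $l=\lambda^{-(1-3\delta)/(2r-1)}$. Let $D$ be the constant of $\mathbf K_r$ for $\varrho/2$. Choose finitely many $w_i$ such that every cone $V(w,\varrho/2)$ contains some $V(w_i,\varrho)$.

By attaching an independent uniform label to each mark, we may assume that $\mu$ has no atoms. For each $w_i$, choose a subset of the set in (16) whose mass equals the right-hand side. Let $A_\lambda$ be the union of these subsets, so that $\mu(A_\lambda)=O(\log\lambda)$.

For all $x$ and $|\xi|=\lambda$, condition $\mathbf K_r$ gives, on one of the subsets,
$$|\xi\cdot\alpha_0|\ge C^{-1}\lambda|a|^r\ge C^{-1}\lambda^{3\delta/2}\sqrt{\lambda|a|}\ge\lambda^\delta\big(1+\sqrt{\lambda|a|}\big).$$
So (N$_\rho$) holds with $\rho=(1-3\delta)\rho'/(2r)$. ∎

## 7. Lower bounds

### Proof of Proposition 5

In (a) we have $\theta=1$ and $\beta=0$, so sufficiency follows from Corollary 2. Put $\rho=1$ in this case.

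In (b), use the marks $(n,V)$ with $\bar c=e^{-n}$. Here $\alpha_k=a$ for all $k$. By compactness, $\sup_{|v|=1}\mathbb P(|v\cdot V|<\varepsilon)\to0$ as $\varepsilon\to0$. So $\rho_*=\rho$, and sufficiency follows from Corollary 3.

For necessity we use a small-ball argument of the kind found in [K2, BK]. Let $x_t$ be the solution without jumps, and let $Z$ be the sum of $\bar c$ over the jumps up to time $t$. In all these examples,
$$X_t-x_t\in[0,\infty)^d,\qquad |X_t-x_t|\le CZe^Z .$$
Also $\mu(\bar c>\varepsilon)\le\rho\log(1/\varepsilon)+C$ and $\int_{\bar c\le\varepsilon}\bar c\,d\mu\le C\varepsilon$. Forbid all marks with $\bar c>\varepsilon$, and apply Markov's inequality to the others. After rescaling $\varepsilon$, this gives
$$\mathbb P(|X_t-x_t|<\varepsilon)\ge C^{-1}\varepsilon^{\rho t}. \tag{17}$$

A $C^q$ density supported in $x_t+[0,\infty)^d$ vanishes at $x_t$ together with its derivatives up to order $q$. The left side of (17) is then $o(\varepsilon^{q+d})$, which forces $\rho t>q+d$.

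Finally, let $p_t$ be the density. On the slab $0\le(y-x_t)\cdot e_1<\varepsilon$ we have $\Delta^j_{-\varepsilon e_1}p_t=\pm p_t$. So (17) excludes $B^\sigma_{1,\infty}$ for $\sigma>\rho t$. ∎

### Proof of Proposition 6

The idea is that many tiny jumps act as an additional drift, and the larger jumps can be chosen to commute with the resulting flow.

**Construction.** Let $\beta\in(0,1]$ and $\gamma=\frac{1-\beta}{1-\beta/2}\in[0,1)$, so that $\beta(2-\gamma)=2(1-\gamma)$. Take $L_1$ large and set
$$L_{k+1}=e^{3L_k},\qquad u_k=L_k^{-3/\beta},\qquad \ell_k=\sum_{j\ge k}2^{-j}e^{-\gamma L_j}.$$
Let $d=1$, $g\equiv1$ and $X_0=0$. Use the following groups of marks.

| Group | Measure | $c(a,x)$ |
|---|---|---|
| $\mathsf A_k$ | total mass $L_k^2$ | $u_k(1+\ell_kx)$ |
| $\mathsf B_k$ | total mass $e^{2(1-\gamma)L_k}$ | $2^{-k}e^{-(2-\gamma)L_k}x$ |
| $\mathsf C_k$ | $da/a$ on $(u_{k+1}\ell_{k+1},\,e^{-L_k^2})$ | $ax$ |

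When $\gamma=0$, the groups $\mathsf C_k$ are empty.

**The hypotheses hold.** Take $\bar c=u_k$ on $\mathsf A_k$ and $\bar c=\partial_xc$ elsewhere. Then $\int\bar c^{\,b}d\mu<\infty$ exactly when $b\ge\beta$. Conditions (H1) and (H2) hold, and $\alpha=\partial_xc=:\underline\alpha(a)>0$.

Identify $E$ with $(0,\infty)$ under Lebesgue measure, listing the groups in the order $\mathsf A_1,\mathsf B_1,\mathsf C_1,\mathsf A_2,\dots$ so that $\underline\alpha$ is nonincreasing. Put $E_n=(0,n]$. Then $\int_{E_n}d\mu/\underline\alpha\le n/\underline\alpha(n)$.

Suppose that $n\in\mathsf B_k\cup\mathsf C_k\cup\mathsf A_{k+1}$. The group $\mathsf A_k$ contributes mass $L_k^2$ to $E_n$. If $\underline\alpha(n)<e^{-L_k^2}$, then $\mathsf C_k$ contributes a further $\log(1/\underline\alpha(n))-L_k^2$. In either case $n\ge\log(1/\underline\alpha(n))$, so $\theta\le1$. When $\gamma=0$ we have $\log(1/\underline\alpha(n))\le10L_k\le10\sqrt n$, so $\theta=0$.

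**Concentration.** Fix $t>0$. Let $G_k$ be the event that, during $[0,t]$, no mark from a group preceding $\mathsf A_k$ occurs and exactly $\lfloor tL_k^2\rfloor$ marks from $\mathsf A_k$ occur. The preceding groups have total mass at most
$$\log\frac1{u_k\ell_k}+\sum_{j<k}\big(L_j^2+e^{2L_j}\big)=\gamma L_k+o(L_k).$$
With Stirling's formula, this gives $\mathbb P(G_k)\ge e^{-(\gamma t+o(1))L_k}$.

Condition on $G_k$ and on the counting process $n_s$ of $\mathsf A_k$. The later groups remain Poisson. Since $0\le X_s\le(1+t)e^Z$ and $\mathsf A_k$ contributes at most $t$ to $Z$, the conditional second moments of $X_s$ are bounded uniformly in $k$.

The jumps from $\bigcup_{j\ge k}\mathsf B_j$ have compensator $\ell_kX_s\,ds$. So $Y=X+1/\ell_k$ solves
$$dY_s=\ell_kY_s\,ds+u_k\ell_kY_{s-}\,dn_s+X_{s-}\,d\mathcal M_s+d\mathcal R_s .$$
Here $\mathcal M$ is a martingale with
$$\langle\mathcal M\rangle_s=s\sum_{j\ge k}4^{-j}e^{-2L_j}\le se^{-2L_k}.$$
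The increasing process $\mathcal R$ collects the jumps from $\mathsf C_j$ with $j\ge k$ and from $\mathsf A_j$ with $j>k$. Its conditional mean is at most $C(e^{-L_k^2}+\sum_{j>k}L_j^{-1})\le Ce^{-L_k}$.

Put $\mathcal E_s=e^{\ell_ks}(1+u_k\ell_k)^{n_s}\in[1,e^{2t}]$. Variation of constants gives
$$Y_t-\mathcal E_tY_0=\mathcal E_t\int_0^t\mathcal E_s^{-1}\big(X_{s-}\,d\mathcal M_s+d\mathcal R_s\big).$$
The right side has conditional $L^1$ norm at most $Ce^{-L_k}$. The number $\mathcal E_tY_0$ is constant on $G_k$, because it depends only on $n_t$.

Thus $X_t$ lies in a deterministic interval of length $Ce^{-L_k}$ with probability at least $\frac12e^{-(\gamma t+o(1))L_k}$. Letting $k\to\infty$ rules out a bounded density when $\gamma t<1$. ∎

### Why $\liminf$ does not suffice in (H3)

Take $g=-x$, $c=a$ and $\mu=\sum_ka_k^{-1/2}\delta_{a_k}$, where $a_1=1$ and $a_{k+1}=e^{-1/a_k}$. Split the atoms into marks of mass at most $1$, listed by decreasing size. Along the sets $E_n$ that end with a complete atom, the ratio in (H3) tends to $0$.

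Now forbid the jumps of sizes $a_1,\dots,a_k$ and apply Markov's inequality to the others. With probability at least $\frac12\exp(-Ca_k^{-1/2})$, we get $|X_t-e^{-t}x|\le Ce^{-1/(2a_k)}$. So $X_t$ has no bounded density at any time.
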